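# Counting arithmetical structures on cycles and paths by rounding up ratios

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braun et al. proved that the $n$-cycle has $\binom{2n-1}{n-1}$ arithmetical structures, of which $\binom{2n-k-1}{n-k}$ have exactly $k$ entries equal to $1$. They also proved that the corresponding numbers for paths are the Catalan and ballot numbers. We show by one short induction that the map $r\mapsto(\lceil r_{i+1}/r_i\rceil)_i$ is a bijection from the structures on the $n$-cycle with $k$ ones to the compositions of $2n-k$ into $n$ parts. All four counts follow directly. The proof uses no outside results.

## 1. Introduction

An *arithmetical structure*, or simply a *structure*, on a connected graph with adjacency matrix $A$ is a vector $r$ of positive integers with greatest common divisor $1$ such that $(\operatorname{diag}(d)-A)r=0$ for some positive integer vector $d$. Equivalently, the entries of $r$ have gcd $1$ and each divides the sum of its neighbours. The vector $d$ is determined by $r$.

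On the cycle $\mathcal C_n$ the divisibility condition reads
$$r_i\mid r_{i-1}+r_{i+1}\qquad(i\in\mathbb Z/n\mathbb Z).$$
We use this definition for all $n\ge1$, so $\mathcal C_2$ is a double edge and $\mathcal C_1$ is a loop. Vertices are labelled, and rotations of a structure are not identified. We write $\mathcal P_{n+1}$ for the path with $n+1$ vertices.

The main results of Braun, Corrales, Corry, García Puente, Glass, Kaplan, Martin, Musiker and Valencia are the following.

**Theorem A** ([3, Theorems 3, 9 and 30]). *Let $1\le k\le n$.*

1. *The cycle $\mathcal C_n$ has $\binom{2n-1}{n-1}$ structures. Of these, $\binom{2n-k-1}{n-1}$ have exactly $k$ ones.*
2. *The path $\mathcal P_{n+1}$ has $\frac1{n+1}\binom{2n}{n}$ structures. Of these, $\frac kn\binom{2n-k-1}{n-1}$ have exactly $k+1$ ones.*

### Previous proofs

The paper [3] gives two proofs of each refined count.

For paths, the first proof puts sequences of edge subdivisions into a normal form and counts the normal forms as lattice paths. The second uses an identity of Carlitz and a known interpretation of the Catalan numbers, for which [3] cites Aigner–Schulze and [9, Problem 92].

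For cycles, the first proof is a bijection with multisets. It chooses reverse-lexicographically first representatives of rotation orbits and analyses a pair of algorithms. The second proof uses the refined path count and a lattice-path convolution.

The cycle numbers also count triangulations of a once-punctured polygon. Fontaine and Plamondon [7] count those with $k$ spokes using powers of the Catalan generating function. Adachi [1] gives a bijection from all such triangulations to the weak compositions of $n$ into $n$ parts. A proof of Theorem A along these lines also needs a correspondence between structures and triangulations.

### What is new

Define the *code* of a cyclic sequence $r$ of positive integers to be $q=(q_1,\dots,q_n)$, where
$$q_i=\left\lceil \frac{r_{i+1}}{r_i}\right\rceil\qquad(i\in\mathbb Z/n\mathbb Z).$$

**Theorem B.** *Let $q$ be any $n$-tuple of positive integers, and put $k=2n-(q_1+\dots+q_n)$. If $k\le 0$, no structure on $\mathcal C_n$ has code $q$. If $k\ge1$, exactly one structure on $\mathcal C_n$ has code $q$, and that structure has exactly $k$ ones.*

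Our contribution is Theorem B and the resulting proof of Theorem A. I have not found this ceiling bijection in the literature. Because the code is given by a formula, we need no normal forms or orbit representatives, and we never compare different orders of subdivision. Because the codes are unrestricted compositions, we need no triangulations, lattice paths, generating functions or facts about Catalan numbers. The path theorem becomes a corollary of the cycle theorem.

Two underlying ideas are classical. Inserting $x+y$ between neighbours $x,y$ is the basic move of Conway and Coxeter [5] and is Lorenzini's blow-up [8]; it is also used in [3, 6]. Recording where such moves occur is a standard way to obtain ballot sequences. For example, in the bijection Stanley gives for [9, Problem 92] in his lectures on Catalan numbers, one repeatedly deletes a largest entry and marks its left neighbour. The number $q_i-1$ is a closed formula for the number of marks at position $i$. See [2, 4] for related encodings of friezes and dissections.

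Sections 2 and 3 contain the complete proof of Theorem A. Section 4, which is not needed for it, gives short proofs of the three remaining theorems of [3].

## 2. Proof of Theorem B

We use induction on $n$. Note that, in a code, $q_i=1$ if and only if $r_{i+1}\le r_i$. The first two cases below cover $n=1$.

**Case 1: no entry of $q$ is $1$.** Then $k\le0$. A structure with code $q$ would increase strictly all the way round the cycle, which is impossible.

**Case 2: every entry of $q$ is $1$.** Then $k=n$. A structure has code $q$ exactly when it decreases weakly all the way round the cycle, that is, when it is constant. The only constant structure is $(1,\dots,1)$.

**Case 3: otherwise.** There is then an index $i$ with $q_{i-1}>1$ and $q_i=1$. Form $q'$ by deleting position $i$ and lowering $q_{i-1}$ by $1$. The length drops by $1$ and the sum drops by $2$, so $k$ is unchanged. By induction, it suffices to give a bijection from the structures with code $q'$ to those with code $q$ that preserves the number of ones.

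Let $r'$ be any cyclic sequence of $n-1$ positive integers. Obtain $r$ from it by inserting, at position $i$, the sum of the two neighbouring entries:
$$r'=(\dots,x,\,y,\dots)\quad\longmapsto\quad r=(\dots,x,\,x+y,\,y,\dots).\tag{1}$$
(When $n=2$, the entries $x$ and $y$ are the same entry.) This map is injective and preserves the number of ones. It has two further properties.

- *$r$ is a structure if and only if $r'$ is.* The gcd is unchanged, and the divisibility condition at the new entry holds automatically. The conditions at $x$ and $y$ are unchanged, because $x+y\equiv y\pmod x$ and $x+y\equiv x\pmod y$.
- *$r$ has code $q$ if and only if $r'$ has code $q'$.* Indeed,
$$\left\lceil\frac{x+y}{x}\right\rceil=\left\lceil\frac yx\right\rceil+1,\qquad\left\lceil\frac{y}{x+y}\right\rceil=1.$$

It remains to show that every structure $r$ with code $q$ has the form (1). By the choice of $i$, we have $r_{i-1}<r_i$ and $r_{i+1}\le r_i$. So $r_{i-1}+r_{i+1}$ is a positive multiple of $r_i$ that is less than $2r_i$. It therefore equals $r_i$. ∎

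**Example.** The proof also shows how to decode. Reduce the code going down the left column, then insert sums going up the right column.

| code | structure |
|---|---|
| $(3,1,2,1,2,1)$ | $(1,3,2,3,1,2)$ |
| $(2,2,1,2,1)$ | $(1,2,3,1,2)$ |
| $(2,1,2,1)$ | $(1,2,1,2)$ |
| $(1,2,1)$ | $(1,1,2)$ |
| $(1,1)$ | $(1,1)$ |

## 3. Proof of Theorem A

**Cycles.** Send a structure to the set of partial sums of its code,
$$S=\{q_1,\ q_1+q_2,\ \dots,\ q_1+\dots+q_n\}.$$
By Theorem B, this is a bijection from the structures on $\mathcal C_n$ to the $n$-element subsets of $\{1,\dots,2n-1\}$. A structure has $k$ ones exactly when $\max S=2n-k$. There are $\binom{2n-1}{n-1}$ subsets in all, and $\binom{2n-k-1}{n-1}$ of them have maximum $2n-k$. This proves part 1.

**Paths.** Let $(r_1,\dots,r_{n+1})$ be a structure on $\mathcal P_{n+1}$. The equations $r_2=d_1r_1$ and $r_{i+1}=d_ir_i-r_{i-1}$ show that $r_1$ divides every entry. Hence $r_1=1$, and likewise $r_{n+1}=1$.

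The divisibility condition at an entry equal to $1$ is vacuous. So gluing the two ends of the path is a bijection from the structures on $\mathcal P_{n+1}$ with $k+1$ ones to the structures on $\mathcal C_n$ with $k$ ones and $r_1=1$. By rotational symmetry, a fraction $k/n$ of the structures on $\mathcal C_n$ with $k$ ones have $r_1=1$. This gives the count $\frac kn\binom{2n-k-1}{n-1}$.

The total is
$$\frac1n\sum_{k=1}^n k\binom{2n-k-1}{n-1}=\frac1n\binom{2n}{n+1}=\frac1{n+1}\binom{2n}{n},$$
since the sum counts the $(n+1)$-element subsets of $\{1,\dots,2n\}$ according to their second-largest element $2n-k$. This proves part 2. ∎

**Remark.** The bijection of [3] from multisets to structures is compatible with rotation. Ours has this property too. Send $r$ to the multiset containing $q_i-1$ copies of each $i\in\mathbb Z/n\mathbb Z$. By Theorem B, this is a bijection from structures with $k$ ones to multisets of size $n-k$, and it commutes with rotation by its definition.

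## 4. Critical groups and the vector $d$

The *critical group* of a structure is the torsion subgroup of the cokernel of $\operatorname{diag}(d)-A$. Its invariance under insertion, reproved below, is due to Lorenzini [8].

**Proposition C** ([3, Theorems 7 and 29]). *A structure on $\mathcal C_n$ with $k$ ones has $\sum d_i=3n-k$ and critical group $\mathbb Z/k\mathbb Z$. A structure on $\mathcal P_{n+1}$ with $k+1$ ones has $\sum d_i=3n-k$ and trivial critical group.*

*Proof.* By Section 2, a structure on $\mathcal C_n$ with $k$ ones arises from the all-ones structure on $\mathcal C_k$ by $n-k$ insertions (1).

Initially every $d_i$ equals $2$. An insertion creates a vertex with $d$-value $1$ and adds $1$ to the $d$-value at each end of the subdivided edge. (For a loop, both ends are at the same vertex.) Thus $\sum d_i=2k+3(n-k)=3n-k$.

The cokernel has generators $e_i$ and relations $d_ie_i=e_{i-1}+e_{i+1}$. For the all-ones structure on $\mathcal C_k$, these relations say that $t=e_{i+1}-e_i$ is independent of $i$. The cokernel is then the abelian group $\langle e_1,t\mid kt=0\rangle\cong\mathbb Z\oplus\mathbb Z/k\mathbb Z$. An insertion between vertices $u$ and $v$ adds a generator $e$ with the relation $e=e_u+e_v$. Eliminating $e$ turns the new relations at $u$ and $v$ back into the old ones, so the cokernel is unchanged.

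For a path, gluing the ends replaces $d_1=r_2$ and $d_{n+1}=r_n$ by their sum, so again $\sum d_i=3n-k$. The relations $e_2=d_1e_1$ and $e_{i+1}=d_ie_i-e_{i-1}$ show that the cokernel is cyclic. It maps onto $\mathbb Z$ by $e_i\mapsto r_i$, so it is isomorphic to $\mathbb Z$. ∎

The last proof uses the classical passage from one diagonal of a frieze to the next [5], which corresponds to the rotation of triangulations used in [3].

**Proposition D** ([3, Theorem 17]). *For $1\le i\le n+1$ and $1\le k\le n$, exactly $\frac kn\binom{2n-k-1}{n-1}$ structures on $\mathcal P_{n+1}$ have $d_i=k$.*

*Proof.* Let $r$ be a structure on $\mathcal P_{n+1}$, and let $\kappa+1$ be its number of ones. Then
$$\sum_{j=1}^{n}\frac1{r_jr_{j+1}}=\kappa.\tag{2}$$
To see this, glue the ends. The identity holds for the all-ones structure on $\mathcal C_\kappa$, and insertions preserve it because $\frac1{xy}=\frac1{x(x+y)}+\frac1{(x+y)y}$.

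Put $r_{n+2}=0$. Define integers $s_1=0$, $s_2=1$ and $s_{j+1}=d_js_j-s_{j-1}$ for $2\le j\le n+1$. Since $r$ satisfies the same recurrence, induction gives
$$r_js_{j+1}-r_{j+1}s_j=1\qquad(1\le j\le n+1).$$
Taking $j=n+1$ gives $s_{n+2}=1$. Dividing the other equations by $r_jr_{j+1}$ and summing gives
$$\frac{s_m}{r_m}=\sum_{j=1}^{m-1}\frac1{r_jr_{j+1}}\qquad(2\le m\le n+1).$$
So these $s_m$ are positive, and $s_{n+1}=\kappa$ by (2). Therefore $(s_2,\dots,s_{n+2})$ is a structure on $\mathcal P_{n+1}$ whose $d$-vector is $(d_2,\dots,d_{n+1},\kappa)$.

The map $r\mapsto(s_2,\dots,s_{n+2})$ is injective, because $d_2,\dots,d_{n+1}$ determine $r$ by running the recurrence backwards from $r_{n+2}=0$ and $r_{n+1}=1$. Hence it permutes the finite set of structures on $\mathcal P_{n+1}$. It follows that the statistics $d_1,d_2,\dots,d_{n+1},\kappa$ all have the same distribution. Theorem A gives the distribution of $\kappa$. ∎
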